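\documentclass{amsart}
\usepackage{amssymb}
\usepackage{times}
\newcommand{\E}{{\mathbf E}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\Lo}{{\mathcal L}}
\newcommand{\So}{{\mathcal S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Res}{{\mathcal R}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A global diffusion limit]{A global diffusion limit for perturbed stochastic Hamiltonian systems: singular fibres and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a stochastic Hamiltonian system perturbed by a Hamiltonian drift of size $\epsilon$, on the time scale $\epsilon^{-2}$. We prove that an effective Markov evolution always exists, and identify its Dirichlet form, provided that the unperturbed drift vanishes or satisfies a sector condition. No ergodicity, spectral gap or integrability is assumed. For completely integrable systems we obtain convergence in path space on the whole space of leaves, through arbitrary singular fibres. For a convex Hamiltonian a single noise suffices in every dimension: the actions converge to a continuous process, although resonances can make the diffusion matrix non-integrable on every open set. Under H\"ormander's condition the convergence is uniform in time, and the spectral gap of a perturbed integrable system is asymptotic to a positive multiple of $\epsilon^2$.
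\end{abstract}
\maketitle

\section{Introduction}

{\it The Model.} Let $H_1,\dots,H_d$ and $k$ be smooth functions on a symplectic manifold $(M,\omega)$ of dimension $2n$, with Hamiltonian vector fields $X_i=X_{H_i}$ and $K=X_k$. Let $V$ be a symplectic vector field. We study the Stratonovich equation
\begin{equation}\label{sde}
dy^\epsilon_t=\sum_{i=1}^d X_i(y_t^\epsilon)\circ dB^i_t+V(y_t^\epsilon)\,dt+\epsilon K(y_t^\epsilon)\,dt,
\end{equation}
and write $z^\epsilon_t=y^\epsilon_{t/\epsilon^2}$. In the model of Li \cite{Li}, $d=n$, the map $H=(H_1,\dots,H_n)$ is completely integrable, and $V$ preserves $H$ and commutes with the $X_i$. Li showed that $H(z^\epsilon)$ converges to a diffusion until it leaves the domain of one action-angle chart.

That proof needs a smooth solution of a Poisson equation on each torus. The hypotheses therefore exclude the two classical obstacles to multi-frequency averaging. The first is the set of singular fibres, where families of tori meet and the spectral gap of the fast motion may close. The second is resonance: with fewer than $n$ noises the fast motion can fail to be ergodic on a dense set of tori, and small divisors appear. We show how to pass through each of them.

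The general part of the argument uses only conservation of volume. Throughout, $M$ is a compact connected manifold with a smooth positive probability measure $m$. The vector fields $X_1,\dots,X_d,V,K$ are smooth and divergence free, and tangent to the boundary if there is one. In the symplectic case $m$ is the normalised Liouville measure. A proper map $H$ on a non-compact manifold is covered up to the exit from any compact set, by restricting to $\{|H|^2\le c\}$ and cutting off $k$. Write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$, and $X\phi=(X_1\phi,\dots,X_d\phi)$. We always assume the following.

\medskip\noindent
{\bf Condition S:} $|\ip{V\phi}{\psi}|\le C\|X\phi\|\,\|X\psi\|$ for all $\phi,\psi\in C^\infty(M)$.
\medskip

This holds if $V=0$. It holds for every drift of \cite{Li} once that drift is cut off to a compact set of regular tori, so it is no restriction in the local setting of that paper.

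\medskip
{\it Main Results.} In (A), (B) and (C) the initial law is any measure $\rho\,m$ with a density $\rho$ independent of $\epsilon$.

(A) {\it The limit always exists} (Theorem \ref{th-general}). Let $W$ be the space of square integrable first integrals $F$ of the $X_i$ which satisfy $|\ip{F}{K\phi}|\le C\|X\phi\|$ for all smooth $\phi$. On the closure of $W$, the semigroup of $z^\epsilon$ converges to the Markov semigroup of an explicit form $\En$ with domain $W$. If $V=0$, then
\[
\En(F,F)=\sup_{\phi}\Big\{2\ip{F}{K\phi}-\tfrac12\|X\phi\|^2\Big\}.
\]
The fields $X_i$ need not commute, and nothing is assumed about their orbits or about the averages of $K$.

(B) {\it Singular fibres} (Theorem \ref{th-singular}). For a completely integrable system let $\pi:M\to\Gamma$ collapse each connected component of each fibre of $H$. Then $\pi(z^\epsilon)$ converges in law in $C([0,\infty);\Gamma)$ to a reversible Markov process. There is no stopping time and no hypothesis on the singularities. Proposition \ref{pr-glue} gives the gluing conditions.

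(C) {\it Resonances} (Theorem \ref{th-res}). Suppose that the $H_i$ are functions of the actions $I\in\R^n$, that $H_1$ is strictly convex and that $V=0$. Then $I(z^\epsilon)$ converges in path space to a continuous reversible Markov process, for every $n$ and $d$. For $d=1$ its Dirichlet form is
\begin{equation}\label{small-div}
\En(F,F)=2\int\sum_{\ell\in{\mathbf Z}^n\setminus0}|k_\ell(I)|^2\,
\frac{(\ell\cdot\nabla F)^2}{(\ell\cdot\nabla H_1)^2}\,dm,
\end{equation}
where the $k_\ell$ are the Fourier coefficients of $k$. The weight is infinite on the resonant web, which is dense. The theorem says that the web nevertheless causes no jumps.

(D) {\it Fixed initial points and long times} (Theorems \ref{th-long} and \ref{th-point}). Under H\"ormander's condition, (B) holds from each point of each regular torus. If $M$ has no boundary, the law of $z^\epsilon_t$ then converges in total variation, uniformly in $t\ge t_0>0$. The spectral gap of \eqref{sde} is $(\gamma_0+o(1))\epsilon^2$, where $\gamma_0\in(0,\infty)$ is the first non-zero eigenvalue of $\En$.

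Here is the simplest example of (B). Let $n=1$ and $V=0$, and let a level set of $H$ be a figure eight with saddle $O$ and loops $\gamma_1,\gamma_2$, on each of which $k$ is non-constant. Put $\sigma_j=\int_{\gamma_j}(k-k(O))^2dt$, where $t$ is the time of the flow of $X_H$. The noise never crosses the separatrix, but the limit process does. It enters the two lobes and the exterior with weights $\sigma_1$, $\sigma_2$ and $\sigma_1+\sigma_2$; see Remark \ref{re-eight}.

\medskip
{\it Remark On Earlier Work.} Diffusion limits of this kind go back to Khasminskii \cite{Kh} and Papanicolaou--Stroock--Varadhan \cite{PSV}. Rates of convergence \cite{Li16} and estimates uniform in time \cite{XZ} have since been obtained for ergodic fast motions with a solvable Poisson equation.

Limits on graphs and open books originate with Freidlin and Wentzell \cite{FW94,FW04}. Barret--von Renesse \cite{BvR}, Barret--Raimond \cite{BR} and Franke--Sheu \cite{FS} treat such problems by Dirichlet forms. In these works the noise is transversal to the fast flow, and the limit form is the restriction of a given form to first integrals. In our problem that restriction is zero, and the whole limit is a second order effect. Yan \cite{Yan} derived gluing conditions for a second order effect, for planar Hamiltonian systems forced by an ergodic fast process. Freidlin--Wentzell \cite{FW21} treat fast forcing of multi-frequency systems in action-angle regions, with resonant tori but with bounded limiting coefficients. Castej\'on--Guardia--Kaloshin \cite{CGK} study diffusion of a single action under random cylinder maps. We know of no earlier second order limit theorem for arbitrary singular fibres, or for a dense set of poles as in \eqref{small-div}.

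The usual method chooses smooth test functions and corrects them. We instead test a smooth approximate resolvent against {\it every} element of $W$, which removes the need to find a core. Several tools are borrowed. The $H_{-1}$ norm and the sector condition come from Kipnis--Varadhan theory \cite{KV,KLO}, and the tightness argument from Lyons--Zheng \cite{LZ}. The resonant zones and drift planes of Section \ref{se-res} are those of Nekhoroshev \cite{Ne}. The use of H\"ormander's inequality uniformly in a small parameter, followed by Moser iteration, is as in Bedrossian--Liss \cite{BL}.

We do not prove a rate of convergence. Condition S can fail near a hyperbolic fibre when $V\ne0$, and we do not know whether (B) holds for all such drifts.

\section{Preliminaries}

\subsection{The perturbed semigroup}
Put
\[
\So=\tfrac12\sum_iX_i^2,\qquad \Lo_0=\So+V,\qquad \Lo^\epsilon=\epsilon^{-2}\Lo_0+\epsilon^{-1}K.
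\]
Let $P^\epsilon_t$ and $R^\epsilon_\lambda$ be the semigroup and resolvent of $z^\epsilon$. The measure $m$ is invariant, so $P_t^\epsilon$ is a contraction on each $L^p$. The stochastic flow is smooth, so $P^\epsilon_t$ preserves $C^\infty(M)$. Hence $C^\infty(M)$ is a core, and $(\lambda-\Lo^\epsilon)C^\infty(M)$ is dense in $L^2$ for $\lambda>0$. Replacing $(V,K)$ by $(-V,-K)$ gives the adjoint semigroup and the time reversal of the stationary process. For smooth $\phi$,
\begin{equation}\label{energy}
-\ip{\Lo^\epsilon\phi}{\phi}=\frac{\|X\phi\|^2}{2\epsilon^2},\qquad
\int_0^\infty\|XP^\epsilon_t\phi\|^2dt\le\epsilon^2\|\phi\|^2 .
\end{equation}

Let $\I$ be the space of $F\in L^2$ orthogonal to all $X_i\phi$ with $\phi$ smooth, and let $\Pi$ be the orthogonal projection onto $\I$. Each $F\in\I$ lies in the kernel of the self-adjoint closure of $\So$. It is thus a limit of smooth $\phi_j$ with $X\phi_j\to0$, and Condition S gives
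\begin{equation}\label{kill}
\ip{F}{\Lo_0\phi}=0,\qquad F\in\I,\ \phi\in C^\infty(M).
\end{equation}

\subsection{The effective Dirichlet form}
Let $\G$ be the closure of $\{X\phi:\phi\in C^\infty(M)\}$ in $L^2(m;\R^d)$. By Condition S there is a bounded skew-adjoint operator $A$ on $\G$ with
\begin{equation}\label{defA}
\ip{V\phi}{\psi}=\tfrac12\ip{AX\phi}{X\psi}.
\end{equation}
Let $W$ be the set of $F\in\I$ for which $\phi\mapsto\ip F{K\phi}$ is bounded by a multiple of $\|X\phi\|$. For $F\in W$ there is a unique $JF\in\G$ such that
\begin{equation}\label{defJ}
\ip{F}{K\phi}=\tfrac12\ip{JF}{X\phi},\qquad\phi\in C^\infty(M).
\end{equation}
Define
\[
\En(F,G)=\tfrac12\ip{(1-A)^{-1}JF}{JG},\qquad F,G\in W.
\]
The operator $J$ is closed, and $(1-A)^{-1}$ is bounded and coercive. So $\En$ is a closed sectorial form on the closure $\overline W$ of $W$ in $L^2$. It generates a holomorphic contraction semigroup $\bar P_t$ on $\overline W$. For $f\in L^2$ and $\lambda>0$, let $\bar R_\lambda f$ be the unique $F\in W$ with
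\begin{equation}\label{limres}
\lambda\ip FG+\En(F,G)=\ip fG,\qquad G\in W.
\end{equation}
Replacing $(V,K)$ by $(-V,-K)$ leaves $W$ unchanged and replaces $\bar P_t$ by its adjoint.

\subsection{The form in action-angle coordinates}\label{se-aa}
Consider a chart $D\times\T^n$, where $\T=\R/2\pi{\mathbf Z}$ and $\omega=\sum d\theta_j\wedge dI_j$. Suppose that $H_i=H_i(I)$, that $V=v(I)\cdot\partial_\theta$ and that $k=\sum k_\ell(I)e^{\ii\ell\cdot\theta}$. Put
\[
\xi_\ell=(\ell\cdot\nabla H_1,\dots,\ell\cdot\nabla H_d),\qquad
\beta_\ell=\ell\cdot v,\qquad K_\ell F=k_\ell\;\ell\cdot\nabla F,
\]
and assume that $\xi_\ell\neq0$ almost everywhere for each $\ell\ne0$. In the chart an element $F$ of $\I$ depends only on $I$, and $KF=-\ii\sum_\ell(K_\ell F)e^{\ii\ell\cdot\theta}$ as a distribution.

The $\ell$-th Fourier coefficient of an element of $\G$ is a multiple of $\xi_\ell$. Testing \eqref{defA} with functions $g(I)e^{\ii\ell\cdot\theta}$ shows that $A$ multiplies this coefficient by $2\ii\beta_\ell/|\xi_\ell|^2$. Thus Condition S gives $|\beta_\ell|\le C|\xi_\ell|^2$. The same test in \eqref{defJ} shows, for $F\in W$, that $K_\ell F$ is a locally square integrable function and that
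\begin{equation}\label{JF}
(JF)_\ell=-2\,\xi_\ell\,K_\ell F/|\xi_\ell|^2.
\end{equation}
Now $K_\ell F=\ell\cdot\nabla(k_\ell F)-F\,\ell\cdot\nabla k_\ell$ vanishes almost everywhere on $\{k_\ell=0\}$. Elsewhere it is $k_\ell$ times a real function. Pairing $\ell$ with $-\ell$, we find that the chart contributes to $\En(F,G)$ the amount
\begin{equation}\label{formula}
\int a\nabla F\cdot\nabla G\,dm,\qquad
a=\sum_{\ell\ne0}\frac{2|\xi_\ell|^2|k_\ell|^2}{|\xi_\ell|^4+4\beta_\ell^2}\;\ell\otimes\ell .
\end{equation}
The integral is read term by term, with $K_\ell F\,\overline{K_\ell G}$ in the $\ell$-th term. It is symmetric in $F$ and $G$. For $d=n$, $a$ is the matrix of \cite{Li} written in action coordinates.

\section{A Diffusion Limit Without Ergodic Assumptions}

\begin{lemma}\label{le-resolvent}
For every $f\in L^2$ and $\lambda>0$, $R^\epsilon_\lambda f\to\bar R_\lambda f$ in $L^2$ as $\epsilon\to0$.
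\end{lemma}

\begin{proof}
Choose smooth $u_\epsilon$ such that $f_\epsilon=(\lambda-\Lo^\epsilon)u_\epsilon$ tends to $f$. Then $\|u_\epsilon-R_\lambda^\epsilon f\|\to0$. Put $\eta_\epsilon=\epsilon^{-1}Xu_\epsilon$. By \eqref{energy},
\begin{equation}\label{apriori}
\lambda\|u_\epsilon\|^2+\tfrac12\|\eta_\epsilon\|^2=\ip{f_\epsilon}{u_\epsilon}.
\end{equation}
So every sequence $\epsilon\to0$ has a subsequence along which $u_\epsilon\rightharpoonup F$ in $L^2$ and $\eta_\epsilon\rightharpoonup\eta$ in $\G$. Since $Xu_\epsilon\to0$, we have $F\in\I$.

Pair the equation for $u_\epsilon$ with $\epsilon\psi$, where $\psi$ is smooth:
\[
\epsilon\lambda\ip{u_\epsilon}{\psi}+\tfrac12\ip{(1-A)\eta_\epsilon}{X\psi}+\ip{u_\epsilon}{K\psi}=\epsilon\ip{f_\epsilon}{\psi}.
\]
In the limit this says that $F\in W$ and $JF=-(1-A)\eta$.

Next pair the equation with an arbitrary $G\in W$. Since $u_\epsilon$ is smooth, \eqref{kill} and \eqref{defJ} apply with $\phi=u_\epsilon$. They give
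\[
\lambda\ip{u_\epsilon}{G}-\tfrac12\ip{\eta_\epsilon}{JG}=\ip{f_\epsilon}{G}.
\]
The limit is \eqref{limres}, so $F=\bar R_\lambda f$.

Finally, $\En(F,F)=\frac12\|\eta\|^2$ because $A$ is skew. The right side of \eqref{apriori} therefore tends to $\ip fF=\lambda\|F\|^2+\frac12\|\eta\|^2$. Weak convergence together with convergence of the norms is strong convergence.
\end{proof}

\begin{lemma}\label{le-tight}
Let $F\in W$ be continuous and let $z_0^\epsilon$ have law $\rho\,m$. Then the laws of $F(z^\epsilon)$, $\epsilon>0$, are tight in $C([0,\infty);\R)$.
\end{lemma}

\begin{proof}
The law of $z^\epsilon$ has density $\rho(z_0^\epsilon)$ with respect to the stationary law, and these densities are uniformly integrable. So we may take $\rho=1$. Fix $\epsilon$ and $T$, and write $z=z^\epsilon$. For smooth $w$ let
\[
N_t^w=\epsilon\Big(w(z_t)-w(z_0)-\int_0^t\Lo^\epsilon w(z_s)ds\Big).
\]
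This is a martingale with bracket $\int_0^t|Xw|^2(z_s)ds$. Let $\hat N^w$ be the corresponding martingale of the reversed process $z_{T-t}$, formed with the adjoint generator. Adding the two definitions gives
\begin{equation}\label{LZ}
\epsilon^{-1}\int_0^t\So w(z_s)ds=-\tfrac12\big(N^w_t+\hat N^w_T-\hat N^w_{T-t}\big).
\end{equation}

Choose smooth $w_j$ with $Xw_j\to JF$. Then choose smooth $\phi_j$ with
\[
(1-\Lo^\epsilon)\phi_j=F-\epsilon^{-1}\So w_j+r_j,\qquad\|r_j\|\to0.
\]
Pair this with $\phi_j-F$ and use \eqref{energy}, \eqref{kill} and \eqref{defJ}:
\[
\|\phi_j-F\|^2+\frac{\|X\phi_j\|^2}{2\epsilon^2}
=\ip{r_j}{\phi_j-F}+\frac1{2\epsilon}\ip{Xw_j-JF}{X\phi_j}.
\]
Hence $\phi_j\to F$, $X\phi_j\to0$ and $\Lo^\epsilon\phi_j-\epsilon^{-1}\So w_j\to0$ in $L^2$. Apply It\^o's formula to $\phi_j$, use \eqref{LZ} for $w_j$, and let $j\to\infty$. We obtain
\[
F(z_t)-F(z_0)=-\tfrac12\big(N_t+\hat N_T-\hat N_{T-t}\big).
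\]
Here $N$ and $\hat N$ are continuous martingales whose brackets are the time integrals of $g=|JF|^2$ along the forward and the reversed process. Both sides are continuous, so the identity holds for all $t\le T$ simultaneously.

The function $g\in L^1(m)$ does not depend on $\epsilon$. For each $c>0$, the increments of either bracket over intervals of length $\delta$ are at most
\[
c\delta+\int_0^T(g-c)^+(z_s)\,ds .
\]
The integral has mean $T\int(g-c)^+dm$, which is small for large $c$. So the brackets are tight, uniformly in $\epsilon$. A continuous martingale is a Brownian motion evaluated at its bracket, so $N$ and $\hat N$ are tight too.
\end{proof}

\begin{theorem}\label{th-general}
Assume Condition S.
\begin{enumerate}
\item $\overline W=L^2(M,\mathcal B,m)$ for a $\sigma$-algebra $\mathcal B$, and $\bar P_t$ is a Markov semigroup preserving $m$. For $f\in\overline W$, $P_t^\epsilon f\to\bar P_tf$ in $L^2$, locally uniformly in $t\ge0$.
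\item Let $z^\epsilon_0$ have law $\rho\,m$. For bounded $\mathcal B$-measurable $f_1,\dots,f_r$ and $0\le t_1\le\dots\le t_r$,
\[
\E\prod_{j=1}^r f_j(z^\epsilon_{t_j})\longrightarrow
\int\rho\,\bar P_{t_1}\big(f_1\bar P_{t_2-t_1}(f_2\cdots\bar P_{t_r-t_{r-1}}f_r)\big)\,dm .
\]
\item With the same initial law, suppose that each component of $F:M\to\R^q$ is a uniform limit of continuous elements of $W$. Then $F(z^\epsilon)$ converges in law in $C([0,\infty);\R^q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le-resolvent}, $\lambda\bar R_\lambda$ is positive and fixes constants. The same holds for its strong limit as $\lambda\to\infty$, which is the orthogonal projection onto $\overline W$. Such a projection is a conditional expectation. This defines $\mathcal B$.

For $g\in L^2$ the maps $t\mapsto P^\epsilon_tR_1^\epsilon g$ are uniformly bounded and uniformly Lipschitz. Their Laplace transforms $R^\epsilon_\lambda R^\epsilon_1g$ converge to $\bar R_\lambda\bar R_1g$. A bounded equicontinuous family with convergent Laplace transforms converges locally uniformly \cite[Theorem 1.7.5]{ABHN}. The range of $\bar R_1$ is dense in $\overline W$, so $P^\epsilon_t\to\bar P_t$ on $\overline W$. Positivity and invariance of $m$ pass to the limit. This proves (1).

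Multiplication by a bounded $\mathcal B$-measurable function preserves $\overline W$. So (2) follows from (1) and the Markov property, first for $\rho\in L^2$ and then by approximation in $L^1$. Tightness survives uniform approximation of $F$, so (3) follows from (2) and Lemma \ref{le-tight}.
\end{proof}

\section{Passage Through Singular Fibres}

\noindent
{\bf Condition I:} $d=n$, and the $H_i$ Poisson commute and are independent almost everywhere. The field $V$ preserves $H$ and commutes with the $X_i$. Also $K=X_k$, where $k$ vanishes near $\partial M$.
\medskip

Let $\Gamma$ be the space of connected components of fibres of $H$, with projection $\pi$ and measure $\nu=\pi_*m$. By the monotone-light factorisation theorem \cite[Chapter VIII]{Wh}, $\Gamma$ is compact and metrisable, and $H=\bar H\circ\pi$ where $\bar H$ is continuous with totally disconnected fibres.

Let $\Sigma\subset M$ be the set of critical points of $H$. Let $\Gamma^\circ$ be the set of components which meet neither $\Sigma$ nor $\partial M$. By the Liouville--Arnold theorem these are tori, and $\Gamma^\circ$ is open and covered by charts as in Section \ref{se-aa}. The critical values are a null set by Sard's theorem. Their preimage is null too, because $H$ is a submersion off the null set $\Sigma$. So $\nu(\Gamma^\circ)=1$ and $\I=L^2(\Gamma,\nu)$.

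\begin{theorem}\label{th-singular}
Assume Conditions I and S. Then $W$ is dense in $L^2(\Gamma,\nu)$ and
\[
\En(F,G)=\int_{\Gamma^\circ}a\nabla F\cdot\nabla G\,d\nu,\qquad F,G\in W,
\]
with $a$ as in \eqref{formula}. If $z_0^\epsilon$ has law $\rho\,m$, then $\pi(z^\epsilon)$ converges in law in $C([0,\infty);\Gamma)$. The limit is the Markov process with initial law $\pi_*(\rho\,m)$ and $\nu$-symmetric semigroup $\bar P_t$.
\end{theorem}

\begin{proof}
We have $KH_i=-X_ik$. So $\ip{H_i}{K\phi}=-\ip{k}{X_i\phi}$, and $H_i\in W$. Likewise, if $F\in C_c^\infty(\Gamma^\circ)$, then $KF=-\sum_iX_i(k\,\partial F/\partial H_i)$, so $F\in W$. This proves density. The formula for $\En$ is \eqref{formula}, and Theorem \ref{th-general}(2) gives convergence of the finite dimensional distributions.

For tightness, fix a metric on $\Gamma$. We claim that for each $r>0$ there is $r'>0$ such that every connected $E\subset\Gamma$ with $\operatorname{diam}\bar H(E)<r'$ has diameter less than $r$. Otherwise the closures of a sequence of counterexamples would converge in the Hausdorff metric. Their limit would be a connected set of diameter at least $r$ inside one fibre of $\bar H$, which is impossible.

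Apply the claim to $E=\pi(z^\epsilon_{[s,t]})$. It shows that the modulus of continuity of $H(z^\epsilon)$ controls that of $\pi(z^\epsilon)$. The former process is tight by Lemma \ref{le-tight}.
\end{proof}

The behaviour at singular fibres is encoded in the domain $W$. The next result makes it explicit. The flows of the $X_i$ define an action of $\R^n$, and the orbit of a point outside $\Sigma$ has dimension $n$, even inside a singular fibre.

\begin{proposition}\label{pr-glue}
Assume Conditions I and S.
\begin{enumerate}
\item Let $x\notin\Sigma\cup\partial M$. If $\{H_1,k\},\dots,\{H_n,k\}$ are linearly independent functions on the orbit of $x$, then each $F\in W$ is of Sobolev class $H^1$ near $x$.
\item Suppose that $\Sigma$ has finite $(2n-2)$-dimensional Hausdorff measure. If $F\in\I\cap H^1_{\rm loc}(M\setminus\Sigma)$ and $\int_{\Gamma^\circ}a\nabla F\cdot\nabla F\,d\nu<\infty$, then $F\in W$.
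\end{enumerate}
In particular, if $\partial M=\emptyset$ and both hypotheses hold, the first at every $x\notin\Sigma$, then $W$ consists exactly of the functions described in (2).
\end{proposition}

\begin{proof}
(1) Near $x$ choose a box with symplectic coordinates $(h,t)$, in which $h=H$ and $X_i=\partial_{t_i}$. There $F=f(h)$ and $KF=-\sum_i(X_ik)\,\partial_if$. Test \eqref{defJ} with $\phi=g(h)\psi(t)$. Since $\|X\phi\|\le C_\psi\|g\|_{L^2}$, we get
\[
\sum_ic_i(h)\,\partial_if\in L^2,\qquad c_i(h)=\int X_ik(h,t)\,\psi(t)\,dt .
\]
The $\R^n$ action preserves $h$, $m$ and $F$. So the same conclusion holds, with the same $f$, in every translate of the box.

By hypothesis there are $n$ points on the orbit at which the vectors $(X_ik)_i$ form a basis. Use the translates at these points, with $\psi$ of unit integral and small support. The $n$ resulting vectors $c(h)$ are smooth and form a basis for $h$ near $H(x)$. Hence $\nabla f\in L^2$ near $H(x)$.

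(2) Define $\zeta$ on the regular tori by the Fourier coefficients \eqref{JF}. Since $|\beta_\ell|\le C|\xi_\ell|^2$, finiteness of the energy gives $\zeta\in L^2(m;\R^n)$. On almost every torus $KF=\frac12\sum_iX_i\zeta_i$. Let $\phi$ be smooth and vanish near $\Sigma$. Integrating by parts, first on $M$ and then on each torus, gives
\[
\ip F{K\phi}=-\ip{KF}{\phi}=\tfrac12\ip{\zeta}{X\phi}.
\]
A compact set of finite Hausdorff measure in codimension two has zero $H^1$ capacity \cite[Section 4.7]{EG}. So such $\phi$ are dense in $H^1(M)$. The outer terms are continuous in $H^1(M)$, hence equal for all smooth $\phi$. Thus $F\in W$.
\end{proof}

\begin{remark}\label{re-eight}
Consider the figure eight of the introduction, with $H$ a Morse function. By \eqref{formula}, the energy on an edge of $\Gamma$ is a fixed multiple of $\int F'(h)^2\sigma(h)\,dh$. Here $\sigma(h)=\oint(k-\bar k)^2dt$, and $\bar k$ is the time average of $k$ on the orbit. Near the vertex the period diverges while $\oint(k-k(O))\,dt$ stays bounded. So $\sigma(h)$ tends to $\sigma_1$, $\sigma_2$ and $\sigma_3=\sigma_1+\sigma_2$ along the three edges.

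By Proposition \ref{pr-glue}, elements of $W$ are continuous at the vertex and satisfy no other constraint there. Functions in the domain of the generator therefore obey $\sum_e\sigma_eF'_e=0$, with derivatives taken away from the vertex.
\end{remark}

\section{Passage Through Resonances}\label{se-res}

\noindent
{\bf Condition C:} $M=\overline D\times\T^n$ with $D$ an open ball. The $H_i$ depend only on $I$, $V=0$, and $K=X_k$ with $k$ vanishing near $\partial M$. The function $H_1$ is defined on $\R^n$, and its Hessian lies between two positive multiples of the identity.
\medskip

The difficulty is to find elements of $W$. Suppose that $d=1$, $n\ge2$, and that no $k_\ell$ vanishes on some open set. There a $C^1$ function with finite energy \eqref{small-div} has $\ell\cdot\nabla F=0$ wherever $\ell\cdot\nabla H_1=0$. As in Poincar\'e's non-integrability theorem, $\nabla F$ is then parallel to $\nabla H_1$. We shall nevertheless approximate every action uniformly by continuous elements of $W$.

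In this section $\ell,\ell'$ are non-zero integer vectors and $\varpi=\nabla H_1$. Constants $C$ depend only on $n$, $H_1$ and $D$, and $N$ is always larger than a suitable such constant. For a subspace $\Lambda\subset\R^n$ let $d_\Lambda(I)$ be the length of the orthogonal projection of $\varpi(I)$ on $\Lambda$. Put $x_\ell=d_{\R\ell}$, so that $x_\ell\le d_\Lambda$ if $\ell\in\Lambda$. Let $p_\Lambda I$ be the minimiser of $H_1$ on $I+\Lambda$. We have
\begin{equation}\label{convex}
\varpi(p_\Lambda I)\perp\Lambda,\qquad(\varpi(I)-\varpi(I'))\cdot(I-I')\ge|I-I'|^2/C .
\end{equation}
It follows that $d_\Lambda$ and $p_\Lambda$ are $C$-Lipschitz, and that $|p_\Lambda I-I|\le Cd_\Lambda(I)$.

Let $\Res^j_N$ be the set of $j$-dimensional subspaces spanned by integer vectors of length at most $N$. It has at most $(3N)^{n^2}$ elements. A non-zero integer Gram determinant is at least one. So for $\Lambda\in\Res_N^j$, $\ell\notin\Lambda$ and $|\ell|\le N$,
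\begin{equation}\label{arith}
\operatorname{dist}(\ell,\Lambda)\ge N^{-n},\qquad d_{\Lambda+\R\ell}\le CN^{n+1}(d_\Lambda+x_\ell).
\end{equation}

A Lipschitz map is {\it constant along} a vector or subspace, on an open set, if the corresponding derivatives vanish almost everywhere there. It is {\it $(N,w)$-adapted on $U$} if it is constant along $\ell$ on $U\cap\{x_\ell<w\}$ for all $|\ell|\le N$. It is then constant along each $\Lambda\in\Res^j_N$ on $U\cap\{d_\Lambda<w\}$. We omit $U$ when $U=\R^n$. Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $b=n(n+2)$.

\begin{lemma}\label{le-retract}
For $0<r\le1$ there is a $C$-Lipschitz, $(N,rN^{-b})$-adapted map $\Phi_{N,r}:\R^n\to\R^n$ such that, for every $I$,
\begin{equation}\label{move}
|\Phi_{N,r}I-I|\le r,\qquad
\Phi_{N,r}I-I\in\operatorname{span}\{\ell:|\ell|\le N,\ x_\ell(I)<r\}.
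\end{equation}
\end{lemma}

\begin{proof}
Put $s_j=rN^{-(n+2)(n+1-j)}$ and $\Phi_{n+1}=\mathrm{id}$. For $j=n,\dots,1$ define
\[
\Phi_j=\Phi_{j+1}+\sum_{\Lambda\in\Res_N^j}g_\Lambda,\qquad
g_\Lambda=\chi(d_\Lambda/s_j)\,(\Phi_{j+1}\circ p_\Lambda-\Phi_{j+1}).
\]
We show by downward induction that $\Phi_j$ is $C$-Lipschitz and is constant along $\Lambda$ on $\{d_\Lambda<s_j\}$, for each $\Lambda\in\Res_N^j$.

Let $\ell\notin\Lambda$ and $|\ell|\le N$, and suppose that $d_\Lambda(I)<2s_j$ and $x_\ell(I)<2s_j$. By \eqref{arith}, the segment from $I$ to $p_\Lambda I$ lies in $\{d_{\Lambda+\R\ell}<s_{j+1}\}$. The induction hypothesis gives $g_\Lambda(I)=0$.

Consequently, on $\{d_\Lambda<2s_j\}$ all terms other than $g_\Lambda$ vanish. So $\Phi_j=\Phi_{j+1}\circ p_\Lambda$ on $\{d_\Lambda<s_j\}$, as required. Each $g_\Lambda$ is $C$-Lipschitz, since its second factor is $O(s_j)$ where the first is non-zero. At most one term is non-zero at any point, so $\Phi_j$ is $C$-Lipschitz.

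Take $\Phi_{N,r}=\Phi_1$. It is adapted with width $s_1=rN^{-b}$. Unwinding the definition, $\Phi_1I$ is a convex combination of points reached from $I$ by at most $n$ projections $p_\Lambda$. Each projection is applied at a point where $d_\Lambda<2s_n$. All these points lie within $Cs_n<r$ of $I$, and each $\Lambda$ used has $d_\Lambda(I)\le Cs_n<r$. This gives \eqref{move}.
\end{proof}

For a Lipschitz function $G$ put $e_\ell(G)=\|\ell\cdot\nabla G/(\ell\cdot\varpi)\|_{L^2(D)}$. If $G$ is $L$-Lipschitz and $(N,w)$-adapted, then
\begin{equation}\label{ebound}
e_\ell(G)\le Lw^{-1}\,|D\cap\{G\ne0\}|^{1/2},\qquad|\ell|\le N.
\end{equation}
The next lemma adapts a function to new resonances at almost no cost in the energies of the old ones. To achieve this we work outwards from the old resonances of highest multiplicity, using much thinner zones at each step.

\begin{lemma}\label{le-step}
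There is $\alpha=\alpha(n)\ge b+1$ with the following property. Let $N\le Q$, and let $G$ be $L$-Lipschitz and $(N,1/Q)$-adapted. Then there is a $CL$-Lipschitz, $(Q,Q^{-\alpha})$-adapted function $G'$ with
\[
\sup|G'-G|\le L/Q,\qquad e_\ell(G'-G)\le L/Q\quad\text{for }|\ell|\le N.
\]
\end{lemma}

\begin{proof}
Start from $G_{n+1}=G$ and $w_{n+1}=1/Q$. For $j=n,\dots,0$ we construct a $CL$-Lipschitz function $G_j$ and a width $w_j$ such that
\begin{itemize}
\item[$(*)_j$] $G_j$ is $(N,w_j)$-adapted, and is $(Q,w_j)$-adapted on $\{d_\Lambda<w_j\}$ for each $\Lambda\in\Res^j_N$.
\end{itemize}
Statement $(*)_{n+1}$ holds by hypothesis. Statement $(*)_0$ says that $G_0$ is $(Q,w_0)$-adapted everywhere.

Assume $(*)_{j+1}$, and write $u=G_{j+1}$ and $w=w_{j+1}$. With $c=n^2+3n+3$, put
\[
s=wQ^{-n-2},\qquad s'=sQ^{-b-1},\qquad r=s'^2Q^{-c-4},\qquad w_j=rQ^{-b-1}.
\]
For $\Lambda\in\Res^j_N$ let $\chi_\Lambda=\chi(s^{-1}d_\Lambda\circ\Phi_{N,s/Q})$. This function is $(C/s)$-Lipschitz and $(N,s')$-adapted. It equals $1$ where $d_\Lambda<s/2$ and $0$ where $d_\Lambda\ge3s$. With $\Phi=\Phi_{Q,r}$ define
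\[
g_\Lambda=\chi_\Lambda\cdot(u\circ\Phi-u)\circ p_\Lambda,\qquad
G_j=u+\sum_{\Lambda\in\Res^j_N}g_\Lambda .
\]
Then $|g_\Lambda|\le CLr$, and $g_\Lambda$ is $CL$-Lipschitz. Below we write $I'=p_\Lambda I$.

{\it Step 1: $g_\Lambda=0$ on $\{x_\ell<3s\}$ if $|\ell|\le N$ and $\ell\notin\Lambda$.} We may assume $d_\Lambda(I)<3s$. By \eqref{arith}, the ball of radius $2r$ about $I'$ lies in $\{d_{\Lambda+\R\ell}<w\}$. If $|\ell'|\le Q$ and $x_{\ell'}(I')<r$, the ball also lies in $\{x_{\ell'}<w\}$. By $(*)_{j+1}$, $u$ is constant along every such $\ell'$ on the ball. So $u(\Phi I')=u(I')$ by \eqref{move}.

It follows that on $\{d_\Lambda<3s\}$ all terms other than $g_\Lambda$ vanish. Hence $G_j$ is $CL$-Lipschitz. Moreover $g_\Lambda$ is $(N,s')$-adapted. For $\ell\notin\Lambda$ this is Step 1. For $\ell\in\Lambda$, the factor $\chi_\Lambda$ is adapted and the other factor is constant along $\Lambda$. So $G_j-u$ and $G_j$ are both $(N,s')$-adapted.

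{\it Step 2: the set $D\cap\{G_j\neq u\}$ has measure at most $rQ^c$.} The function $u$ is constant along $\Lambda$ on the ball of radius $2r$ about $I'$. So, by \eqref{move}, $g_\Lambda(I)\ne0$ forces $x_{\ell'}(I')<r$ for some $\ell'\notin\Lambda$ with $|\ell'|\le Q$.

Suppose that this inequality holds at both $I$ and $I+t\ell'$, for the same $\ell'$. Apply \eqref{convex} to the projections of these two points. Their difference lies in $t\ell'+\Lambda$, so
\[
t^2\operatorname{dist}(\ell',\Lambda)^2\le C|t|\,|\ell'|\,r .
\]
By \eqref{arith}, each line parallel to $\ell'$ therefore meets $\{x_{\ell'}\circ p_\Lambda<r\}$ in a set of length at most $CrQ^{2n+2}$. Use Fubini's theorem and sum over $\ell'$ and $\Lambda$. This proves Step 2, and \eqref{ebound} now gives
\[
e_\ell(G_j-u)\le CL\,(rQ^c)^{1/2}/s'=CLQ^{-2},\qquad|\ell|\le N.
\]

{\it Step 3: $G_j$ is $(Q,w_j)$-adapted on $\{d_\Lambda<w_j\}$.} On this set $\chi_\Lambda=1$, the other terms vanish, and $u=u\circ p_\Lambda$. So $G_j=u\circ\Phi\circ p_\Lambda$ there. Suppose in addition that $x_{\ell'}(I)<w_j$ with $|\ell'|\le Q$. Then $d_\Lambda(I')=0$ and $x_{\ell'}(I')\le Cw_j<rQ^{-b}$. So $\Phi$ is constant along $\Lambda+\R\ell'$ near $I'$. Since $p_\Lambda(I+t\ell')\in I'+\Lambda+\R\ell'$, the function $G_j$ is constant along $\ell'$ near $I$.

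This proves $(*)_j$. Take $G'=G_0$ and add up the estimates from the $n+1$ values of $j$. By construction $w_0=Q^{-\alpha}$, where $\alpha$ depends only on $n$.
\end{proof}

\begin{theorem}\label{th-res}
Assume Condition C, with any $n\ge1$ and $d\ge1$. Then $W$ is dense in $L^2(D)$. It consists of those $F\in L^2(D)$ for which each $K_\ell F$ is a function and
\[
\En(F,F)=2\sum_{\ell\ne0}\int|K_\ell F|^2/|\xi_\ell|^2\,dm<\infty .
\]
If $z_0^\epsilon$ has law $\rho\,m$, then $I(z^\epsilon)$ converges in law in $C([0,\infty);\overline D)$ to the reversible Markov process with this Dirichlet form.
\end{theorem}

\begin{proof}
Each set $\{\ell\cdot\varpi=0\}$ is null, so $\I=L^2(D)$. The description of $W$ follows from \eqref{JF} in one direction and from the Cauchy--Schwarz inequality in the other. By Theorem \ref{th-general} it suffices to show that each coordinate $I_q$ is a uniform limit of continuous elements of $W$.

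Take $N_0$ large and put $N_{i+1}=N_i^\alpha$. Let $F_0$ be the $q$-th component of $\Phi_{N_0,1/N_0}$. Obtain $F_{i+1}$ from $F_i$ by Lemma \ref{le-step} with $(N,Q)=(N_i,N_{i+1})$. Inductively, $F_i$ is $C^{i+1}$-Lipschitz and $(N_i,1/N_{i+1})$-adapted. The sequence converges uniformly to a continuous function $F$, with
\[
|F-I_q|\le\frac1{N_0}+\sum_{i\ge0}\frac{C^{i+1}}{N_{i+1}} .
\]
The right side tends to $0$ as $N_0\to\infty$.

Given $\ell$, let $i$ be least with $|\ell|\le N_i$. Then $N_i\le N_0|\ell|^\alpha$. By \eqref{ebound} and Lemma \ref{le-step},
\[
\sup_{i'\ge i}e_\ell(F_{i'})\le C^{i+2}N_{i+1}+1\le C(N_0)\,|\ell|^{\alpha(\alpha+1)} .
\]
By weak compactness, the distribution $\ell\cdot\nabla F$ equals $\ell\cdot\varpi$ times a function whose $L^2(D)$ norm satisfies the same bound. Finally $|\xi_\ell|\ge|\ell\cdot\varpi|$, and $\sup|k_\ell|$ decays faster than every power of $|\ell|$. So the series for $\En(F,F)$ converges, and $F\in W$.
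\end{proof}

\section{Fixed Initial Points and Long Times}

\noindent
{\bf Condition H at $x$:} the fields $X_i$, together with their iterated brackets with $X_1,\dots,X_d$ and $K$, span $T_xM$.
\medskip

For real-analytic data satisfying Condition I, this holds on every regular torus on which $a$ is positive definite. Indeed, suppose that $\eta\cdot dI$ annihilates all the brackets at a point. Then all angular derivatives of $\eta\cdot\partial_\theta k$ vanish there. So this function is zero on the torus, and $a\eta=0$.

\begin{lemma}\label{le-hypo}
Suppose that $\partial M=\emptyset$, that Condition S holds, and that Condition H holds everywhere. There are $\sigma,C,N>0$ such that, for all $\epsilon,t\in(0,1]$,
\begin{equation}\label{sobolev}
\int_{t/2}^t\|P^\epsilon_rf\|^2_{H^\sigma}\,dr\le Ct^{-1}\|f\|^2 .
\end{equation}
Moreover, from every initial point $x$, $z^\epsilon_t$ has a density $p_t^\epsilon(x,\cdot)\le Ct^{-N}$.
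\end{lemma}

\begin{proof}
Let $\|\cdot\|_*$ be the norm dual to $(\|\psi\|^2+\|X\psi\|^2)^{1/2}$. The fields $X_i$ and $\partial_\tau-K$ are bracket generating on $\R\times M$. H\"ormander's inequality \cite[(3.4)]{Ho} gives $\sigma>0$ such that, for $v\in C_c^\infty(\R\times M)$,
\[
\int\|v\|^2_{H^\sigma}d\tau\le C\int\big(\|v\|^2+\|Xv\|^2+\|(\partial_\tau-K)v\|_*^2\big)d\tau .
\]
The inequality is stated locally in \cite{Ho}; we have summed it over a partition of unity that is periodic in $\tau$.

Put $r=\epsilon\tau$, $u=P^\epsilon_rf$ with $f$ smooth, and $v=\vartheta(r)u$. Here $\vartheta$ equals $1$ on $[t/2,t]$, is supported in $(0,2t)$, and satisfies $|\vartheta'|\le C/t$. Then
\[
(\partial_\tau-K)v=\epsilon^{-1}\vartheta\Lo_0u+\epsilon\vartheta'u,\qquad\|\Lo_0u\|_*\le C\|Xu\|.
\]
Together with \eqref{energy} this gives \eqref{sobolev}.

We have $H^\sigma\subset L^{2\kappa}$ for some $\kappa>1$, and $\|P^\epsilon_rf\|_{L^{2\kappa}}$ decreases in $r$. Hence $\|P_t^\epsilon\|_{2\to2\kappa}\le C/t$. Interpolation with the $L^\infty$ contraction gives $\|P^\epsilon_t\|_{2p\to2p\kappa}\le(C/t)^{1/p}$ for $p\ge1$. Compose these bounds with $p=\kappa^j$ and times $2^{-j-1}t$, $j\ge0$. The product converges, so $\|P_t^\epsilon\|_{2\to\infty}\le Ct^{-N/2}$ for some $N$.

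The same bound holds for the adjoint, and so $\|P^\epsilon_t\|_{1\to\infty}\le Ct^{-N}$. Since $P^\epsilon_t$ preserves continuous functions, the density bound holds at every $x$.
\end{proof}

We write $m$ also for the projection $f\mapsto\int f\,dm$. The spectral gap of \eqref{sde}, in its original time, and the gap of the limit are
\[
\gamma(\epsilon)=-\lim_{t\to\infty}\frac{\log\|P^\epsilon_{\epsilon^2t}-m\|_{2\to2}}t,\qquad
\gamma_0=-\lim_{t\to\infty}\frac{\log\|\bar P_t\Pi-m\|_{2\to2}}t .
\]

\begin{theorem}\label{th-long}
Assume the hypotheses of Lemma \ref{le-hypo}, and that $W$ is dense in $\I$. Then $\bar P_t\Pi$ is compact for $t>0$, and for each $t_0>0$,
\[
\lim_{\epsilon\to0}\ \sup_{t\ge t_0}\|P^\epsilon_t-\bar P_t\Pi\|_{2\to2}=0 .
\]
Moreover $\gamma(\epsilon)/\epsilon^2\to\gamma_0\in(0,\infty]$. Under Condition I the density hypothesis is automatic, and $\gamma_0$ is the first non-zero eigenvalue of $\En$, which is finite.
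\end{theorem}

\begin{proof}
We first claim that if $f_\epsilon$ is bounded in $L^2$ and $\Pi f_\epsilon\rightharpoonup0$, then $\|P^\epsilon_tf_\epsilon\|\to0$ for each $t>0$. We may take $t\le1$. For every $g\in L^2$,
\[
\int_0^t\ip{P^\epsilon_rf_\epsilon}{g}^2dr\to0 .
\]
For $g\in\I$ this follows from Theorem \ref{th-general}(1) applied to the adjoint semigroup. For $g=X_i\phi$ it follows from \eqref{energy}. These functions span a dense subspace. By \eqref{sobolev} and compactness of the embedding $H^\sigma\subset L^2$, we deduce that $\int_{t/2}^t\|P^\epsilon_rf_\epsilon\|^2dr\to0$. The integrand decreases in $r$, and the claim follows.

In particular $P^\epsilon_t\to\bar P_t\Pi$ strongly. By Lemma \ref{le-hypo} the limit is Hilbert--Schmidt, hence compact. Now let $f_\epsilon\rightharpoonup f$ along a sequence, and write
\[
(P_t^\epsilon-\bar P_t\Pi)f_\epsilon
=P^\epsilon_t(f_\epsilon-\Pi f)+(P^\epsilon_t-\bar P_t)\Pi f+\bar P_t\Pi(f-f_\epsilon).
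\]
Each term tends to zero uniformly for $t$ in a compact subset of $(0,\infty)$. Weak compactness of the unit ball gives convergence in operator norm on such sets.

Next, $\|\bar P_1\Pi-m\|<1$. Otherwise compactness gives a unit vector $F\in\I$ of mean zero with $\|\bar P_1F\|=1$. Then $G=\bar P_{1/2}F$ has $\En(G,G)=0$, so $JG=0$. Thus $G$ is annihilated by the $X_i$ and $K$, and by all their brackets. So $G$ is constant, which contradicts $\|G\|=1$ and $\int G\,dm=0$.

Hence $\|P_1^\epsilon-m\|\le c<1$ for all small $\epsilon$. Both semigroups then converge exponentially to $m$, uniformly in $\epsilon$, and the norm convergence extends to $[t_0,\infty)$. Finally, $e^{-\gamma(\epsilon)/\epsilon^2}$ is the spectral radius of $P^\epsilon_1-m$, and the spectral radius is norm continuous at compact operators. The last assertion follows from Theorem \ref{th-singular}.
\end{proof}

\begin{theorem}\label{th-point}
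Assume Conditions I and S. Let $z^\epsilon_0=y_0$ with $\pi(y_0)\in\Gamma^\circ$, and suppose that Condition H holds at each point of the torus through $y_0$. Then $\pi(z^\epsilon)$ converges in law in $C([0,\infty);\Gamma)$. The limit starts at $\pi(y_0)$, has a density $q_t$ with respect to $\nu$ at each time $t>0$, and is Markov with semigroup $\bar P_t$ at positive times.

If moreover $\partial M=\emptyset$ and Condition H holds everywhere, then for each $t_0>0$,
\[
\lim_{\epsilon\to0}\ \sup_{t\ge t_0}\|p^\epsilon_t(y_0,\cdot)-q_t\circ\pi\|=0 .
\]
\end{theorem}

\begin{proof}
Take an action-angle chart on which Condition H holds, and small balls $D_1\Subset D_2$ in it, centred at $I_0=I(y_0)$. Let $\vartheta(I)$ be a smooth cutoff supported in the chart and equal to $1$ on $D_2$. We use two auxiliary systems. Both agree in law with \eqref{sde} until the exit from $D_1\times\T^n$.

In the first, replace $k$ by $\vartheta k$. For smooth $f(I)$ the correctors $w_1=-\Lo_0^{-1}Kf$ and $w_2=-\Lo_0^{-1}(1-\Pi)Kw_1$ are smooth, and
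\[
\Lo^\epsilon(f+\epsilon w_1+\epsilon^2w_2)=\operatorname{div}(a\nabla f)+\epsilon Kw_2 .
\]
The matrix $a$ is smooth and compactly supported, so its martingale problem is well posed. By the classical local theorem \cite{PSV,Li}, the actions of this system converge in law to a continuous process starting at $I_0$.

For the second, embed the support of $\vartheta$ in a flat torus, so that the phase space is closed. Use the fields $\vartheta X_i$, $\vartheta^2V$ and $X_{\vartheta k}$. Add finitely many Hamiltonian noise fields which vanish over $D_1$ and span the tangent space at every point outside $D_2\times\T^n$. Conditions S and H now hold everywhere, so Lemma \ref{le-hypo} applies.

Let $\Theta_\delta\in[0,1]$ be a fixed continuous function of $\sup_{t\le\delta}|I(z_t^\epsilon)-I_0|$. We take it equal to $1$ when the supremum is small, and to $0$ if the path leaves $D_1$ by time $\delta$. By the second system, the measure $\E[\Theta_\delta;\,z^\epsilon_\delta\in dx]$ has a density $\rho^\epsilon_\delta\le C_\delta$. By the first, $\Pi\rho^\epsilon_\delta$ converges weakly in $L^2(\Gamma)$ to some $\rho_\delta$, and
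\[
\kappa_\delta:=1-\lim_{\epsilon\to0}\E\Theta_\delta\longrightarrow0\quad\text{as }\delta\to0 .
\]

Weight the law of $z^\epsilon$ by $\Theta_\delta$. On $[0,\delta]$ the weighted laws of $\pi(z^\epsilon)$ are tight, by the first system. After time $\delta$ they are dominated by $C_\delta$ times the stationary laws, which are tight by Theorem \ref{th-singular}. For $\delta<t_1<\dots<t_r$ and $f_j\in C(\Gamma)$, Theorem \ref{th-general}(1) gives
\[
\E\Big[\Theta_\delta\prod_jf_j(\pi z^\epsilon_{t_j})\Big]\longrightarrow
\ip{\rho_\delta}{\bar P_{t_1-\delta}(f_1\bar P_{t_2-t_1}(f_2\cdots))}.
\]
Removing the weight changes the law by at most $\kappa_\delta+o(1)$ in total variation. So the laws of $\pi(z^\epsilon)$ are tight and have a unique limit. On each interval $[t_1,\infty)$ this limit is a total variation limit, as $\delta\to0$, of Markov laws with semigroup $\bar P_t$ and absolutely continuous marginals. It therefore has these properties itself.

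For the last assertion put $\delta=t_0/2$. By Lemma \ref{le-hypo} the densities $p^\epsilon_\delta(y_0,\cdot)$ are uniformly bounded, and by the first part their projections converge weakly to $q_\delta$. We have $p^\epsilon_t(y_0,\cdot)=(P^\epsilon_{t-\delta})^*p_\delta^\epsilon(y_0,\cdot)$. The conclusion follows from the norm convergence in Theorem \ref{th-long} and the compactness of $\bar P_\delta\Pi$.
\end{proof}

\end{document}
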